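\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\SPD}{\textsc{Secluded $\Pi$-Deletion}}
\newcommand{\SFD}[1]{\textsc{Secluded $#1$-free Vertex Deletion}}
\newcommand{\OSE}{\textsc{One-Sided $\Pi$-Extension}}

\title{The complexity of finding secluded deletion sets\\ for hereditary graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
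\maketitle

\begin{abstract}
We study vertex deletion problems in which the size of the closed neighborhood of the deleted set is to be minimized. Van Bevern et al.\ asked which finite families of forbidden induced subgraphs make this problem NP-hard and which make it polynomial-time solvable. We give a hardness criterion and a tractability criterion that apply to arbitrary hereditary properties. They yield complete dichotomies for connected forbidden graphs, for a single forbidden graph, and for monotone properties. We then prove that, unless $\mathrm{P}=\mathrm{NP}$, there is no dichotomy in general: some finite family defines an NP-intermediate problem, and no algorithm tells the polynomial-time solvable cases from the NP-complete ones.
\end{abstract}

\section{Introduction}

Many problems on graphs ask for a small set of vertices whose deletion establishes a hereditary property, such as being a forest, a cluster graph, or a clique. Their classical complexity is uniform: Lewis and Yannakakis~\cite{LY80} proved that all nontrivial problems of this kind are NP-hard.

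Chechik et al.~\cite{CJPP17} proposed to measure a solution by its \emph{exposure}, that is, by the size of its closed neighborhood. Van Bevern et al.~\cite{BFM18} carried this measure over to vertex deletion, where it models the removal of outliers that touch only a small part of a network. For a fixed hereditary graph class~$\Pi$, this gives the following problem.

\begin{problem}[\SPD]\leavevmode
\begin{description}[nosep]
\item[Input:] A graph $G=(V,E)$ and an integer $k$.
\item[Question:] Is there a set $S\subseteq V$ with $G-S\in\Pi$ and $|N[S]|\le k$?
\end{description}
\end{problem}

\noindent
If $\Pi$ consists of the graphs that have no induced subgraph from a finite family~$\F$, then the problem is called \SFD{\F}.

The theorem of Lewis and Yannakakis fails in this setting. Van Bevern et al.~\cite{BFM18} observed that \textsc{Secluded Vertex Cover} is polynomial-time solvable, and they proved NP-completeness when all graphs in~$\F$ have minimum degree two. They asked for the properties of~$\F$ that separate the two behaviors, in analogy to the known dichotomy theorems. Our aim is to answer this question.

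\paragraph{Our contributions}
Our results are stated in terms of the seven graph families in Table~\ref{tab}. The first three are \emph{hard} and the other four are \emph{critical}. We prove the following for every hereditary class~$\Pi$ other than the class of all graphs.
\begin{itemize}
\item If $\Pi$ contains a hard family, then \SPD{} is NP-hard (Theorem~\ref{thm:hard}).
\item If $\Pi$ contains none of the seven families, then \SPD{} is solvable in polynomial time, given a membership test for~$\Pi$ (Theorem~\ref{thm:easy}).
\end{itemize}
The first result covers, for example, bipartite, planar, chordal, split, and co-bipartite graphs. The second shows that seclusion makes infinitely many NP-hard deletion problems tractable, among them deletion to a clique, to an $s$-plex for fixed~$s$, and to a complete multipartite graph. Together they give complete dichotomies for the most common kinds of properties (Corollary~\ref{cor:dich}).

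Our main result is that the gap between the two criteria cannot be closed (Theorem~\ref{thm:main}). Unless $\mathrm{P}=\mathrm{NP}$,
\begin{itemize}
\item there is a finite family~$\F$ for which \SFD{\F} is neither in~P nor NP-hard, and
\item it is undecidable whether a given finite family~$\F$ yields a problem in~P or an NP-complete problem, even if one of the two is promised.
\end{itemize}
Thus the dichotomy asked for in~\cite{BFM18} does not exist.

\begin{table}[t]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
 & Family & $a_ib_j$ is an edge iff & $\{a_1,\dots,a_t\}$ & $\{b_1,\dots,b_t\}$\\
\midrule
hard & matchings & $i=j$ & independent & independent\\
 & thin spiders & $i=j$ & independent & clique\\
 & prisms & $i=j$ & clique & clique\\
\midrule
critical & crowns & $i\ne j$ & independent & independent\\
 & thick spiders & $i\ne j$ & independent & clique\\
 & half graphs & $i\le j$ & independent & independent\\
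 & split half graphs & $i\le j$ & independent & clique\\
\bottomrule
\end{tabular}
\caption{The seven families. The member of order~$t$ has the vertices $a_1,\dots,a_t,b_1,\dots,b_t$.}
\label{tab}
\end{table}

\paragraph{Related work}
Research on secluded problems has concentrated on approximation and on parameterized complexity. It treats paths and Steiner trees~\cite{CJPP17,FGKK17,HT26}, large connected subgraphs~\cite{GHLM20,JKW23}, and directed graphs~\cite{SVM25}. \SFD{\F} is fixed-parameter tractable with respect to~$k$ and has a polynomial kernel for every finite~$\F$~\cite{BFM18}. We know of no progress on the classification of its classical complexity since~\cite{BFM18}.

Several of our tools are known. Lemma~\ref{lem:gap} is a version of the inapproximability results for hereditary properties of Lund and Yannakakis~\cite{LuY93} and Feige and Kogan~\cite{FK05}. Lemma~\ref{lem:doov} is due to Ding et al.~\cite{DOOV96}. Our diagonalization is that of Ladner~\cite{Lad75}, and Feder and Vardi~\cite{FV98} used Ladner's theorem to exclude dichotomies for several logically defined classes of problems. Describing counter machines by universal sentences is a standard technique for the classical decision problem~\cite{BGG97}. The difficulty in our setting is that the input graph is unrestricted and that a solution may discard any part of it. The simulation must survive this, and it must avoid the three hard families.

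\paragraph{Preliminary observations}
It is convenient to look at the vertices that a solution does not expose. Call a set $W\subseteq V$ \emph{feasible} if $G[N[W]]\in\Pi$.

\begin{observation}\label{obs:dual}
An instance $(G,k)$ of \SPD{} is a yes-instance if and only if $G$~has a feasible set of size at least $|V|-k$.
\end{observation}

\begin{proof}
If $G-S\in\Pi$, then $W:=V\setminus N[S]$ satisfies $N[W]\cap S=\emptyset$ and is therefore feasible. If $W$ is feasible, then $S:=V\setminus N[W]$ satisfies $G-S\in\Pi$ and $N[S]\cap W=\emptyset$.
\end{proof}

In hardness proofs, we may also prescribe which vertices a feasible set can use.

\begin{observation}\label{obs:restrict}
Given $G$ and $U\subseteq V$, one can compute in polynomial time a graph whose feasible sets are exactly the subsets of~$U$ that are feasible in~$G$.
\end{observation}

\begin{proof}
Add two copies $F_1,F_2$ of a fixed graph $F\notin\Pi$. Join every vertex of~$F_1$ to all vertices of~$F_2$ and of~$V\setminus U$. Now every vertex outside~$U$ has an induced copy of~$F$ in its neighborhood. For $W\subseteq U$, the graph induced by $N[W]$ is unchanged.
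\end{proof}

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. We treat the NP-hard cases in Section~\ref{sec:hard}, the polynomial-time solvable cases and the dichotomies in Section~\ref{sec:easy}, and the NP-intermediate cases in Section~\ref{sec:main}. Section~\ref{sec:summary} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph theory}
All graphs are finite, simple, and undirected. We write $N(v)$ for the set of neighbors of~$v$, $N[W]$ for $W\cup\bigcup_{v\in W}N(v)$, and $\alpha(G)$ for the independence number of~$G$. Throughout, $\Pi$ is closed under isomorphism and induced subgraphs, contains the graph without vertices, and does not contain all graphs.

\paragraph{Patterns}
A \emph{pattern of order~$t$} in a graph consists of $2t$ distinct vertices $a_1,\dots,a_t$ and $b_1,\dots,b_t$, its two \emph{sides}. It is a \emph{matching pattern}, a \emph{co-matching pattern}, or a \emph{ladder pattern} if $a_ib_j$ is an edge exactly when $i=j$, $i\ne j$, or $i\le j$, respectively. Edges within a side are arbitrary. By Ramsey's theorem, for every~$t$ there is a number~$\rho(t)$ such that each such pattern of order~$\rho(t)$ contains one of the same kind and of order~$t$ in which each side is a clique or an independent set.

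We say that $\Pi$ \emph{contains a family} of Table~\ref{tab} if it contains all its members. A graph on $t$~vertices is an induced subgraph of some member of a family if and only if it is an induced subgraph of the member of order~$t$. Hence, for finite~$\F$, one can decide which of the families are $\F$-free.

\begin{lemma}[Ding et al.~\cite{DOOV96}]\label{lem:doov}
For every~$c$ there is a number~$\nu(c)$ with the following property. If $A$ and~$B$ are disjoint vertex sets and $\nu(c)$ vertices of~$A$ have pairwise distinct neighborhoods in~$B$, then there is a matching, co-matching, or ladder pattern of order~$c$ with all $a_i\in A$ and all $b_i\in B$.
\end{lemma}

\begin{proof}
We recall the argument. Start with $2^s$ such vertices. For $i=1,\dots,s$, choose $b_i\in B$ adjacent to some but not all remaining vertices. This splits them into two parts. Pick $a_i$ from the smaller part and keep the larger one. For $j>i$, exactly one of $a_i,a_j$ is adjacent to~$b_i$.

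If $s$ is large, Ramsey's theorem gives $c+1$ indices on which the adjacency of $a_i$ and~$b_j$ depends only on whether $i<j$, $i=j$, or $i>j$. It differs between the last two cases. So $a_ib_j$ is an edge exactly when $i=j$, $i\neq j$, $i\le j$, or $i>j$. In the last case, reversing the indices and shifting one side by one gives a ladder pattern.
\end{proof}

\paragraph{Complexity theory}
We use the following theorem of H{\aa}stad~\cite{Has99} and Zuckerman~\cite{Zuc07}. For every $0<\varepsilon<1/2$, it is NP-hard to distinguish $n$-vertex graphs with $\alpha(G)\ge n^{1-\varepsilon}$ from those with $\alpha(G)\le n^{\varepsilon}$. We also use the recursion theorem, by which a Turing machine may begin by computing its own description~\cite{Sip12}.

\section{NP-hard cases}\label{sec:hard}

In this section, we prove that each hard family causes NP-hardness, whatever else the class contains.

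\begin{theorem}\label{thm:hard}
If $\Pi$ contains all matchings, all thin spiders, or all prisms, then \SPD{} is NP-hard.
\end{theorem}

\noindent
We know only one graph outside~$\Pi$ and one family inside~$\Pi$. Therefore, we reduce from a gap problem.

\begin{lemma}\label{lem:gap}
Let $F$ be a graph on $f\ge2$ vertices. Given a graph~$H$ and an integer~$t$, it is NP-hard to distinguish the following cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $H$ has an independent set of size~$t$;
\item every set of $t$ vertices of~$H$ contains an induced copy of~$F$.
\end{enumerate}
The same holds with a clique in place of the independent set.
\end{lemma}

\begin{proof}
The version for cliques follows by complementing $F$ and~$H$. For independent sets, let $\varepsilon:=1/(2f)$ and let $G$ be an $n$-vertex instance of the problem of H{\aa}stad and Zuckerman. Put $a:=\lceil n^{1-\varepsilon}\rceil$ and $s:=\lfloor n^\varepsilon\rfloor+1$. We may assume that $n$ is large enough for $a-1\ge s^{f-1}$.

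\emph{Construction.}
Let $m=2^b$ be the least power of two that exceeds $n^22^{f^2}$. The vertex set of~$H$ is $V(G)\times\{0,1\}^b$. Two vertices $(u,x)$ and $(v,y)$ are adjacent if $uv\in E(G)$ and the inner product $\langle x,y\rangle$ is odd. Set $t:=am$.

\emph{Correctness.}
If $\alpha(G)\ge a$, then (i) holds. Suppose that $\alpha(G)<s$ and let $T$ be a set of $t$~vertices of~$H$. Put $T_v:=\{x\mid (v,x)\in T\}$ and call $v$ \emph{heavy} if $|T_v|\ge m/n$. The vertices that are not heavy contribute at most~$m$ elements to~$T$, so at least $a-1$ vertices are heavy. Since $a-1\ge s^{f-1}\ge\binom{s+f-2}{f-1}$, the Erd\H{o}s--Szekeres bound for Ramsey numbers gives a clique $v_1,\dots,v_f$ of heavy vertices.

Choose $x_i\in T_{v_i}$ uniformly and independently. Let $e_{ij}\in\{0,1\}$ be the entries of the adjacency matrix of~$F$. The probability that $\langle x_i,x_j\rangle\equiv e_{ij}\pmod 2$ for all $i<j$ is
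\[
2^{-\binom f2}\;\mathbb{E}\prod_{i<j}\Bigl(1+(-1)^{e_{ij}+\langle x_i,x_j\rangle}\Bigr).
\]
Expand the product and consider a term other than~$1$. It contains the factor of some pair $i<j$. After fixing all variables except $x_i$ and~$x_j$, it has the form $g(x_i)\,g'(x_j)\,(-1)^{\langle x_i,x_j\rangle}$, where $g$ and~$g'$ take the values~$\pm1$. The Hadamard matrix $((-1)^{\langle x,y\rangle})_{x,y}$ has spectral norm~$\sqrt m$. Hence the expectation of the term has absolute value at most
\[
\sqrt{m/(|T_{v_i}|\,|T_{v_j}|)}\;\le\; n/\sqrt m\;<\;2^{-\binom f2}.
\]
There are fewer than $2^{\binom f2}$ such terms, so the probability is positive. Thus some choice of the vertices $(v_i,x_i)$ induces~$F$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $F\notin\Pi$. It has at least two vertices because $K_1\in\Pi$.

\emph{Construction.}
Let $(H,t)$ be an instance from Lemma~\ref{lem:gap}. We use the version for independent sets in the case of matchings, and the version for cliques in the other two cases. Obtain $G$ from~$H$ by adding, for each $v\in V(H)$, a vertex~$a_v$ adjacent to~$v$. Let $U$ be the set of new vertices. In the case of prisms, turn $U$ into a clique.

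\emph{Correctness.}
By Observations~\ref{obs:dual} and~\ref{obs:restrict}, it suffices to show that $U$ has a feasible subset of size at least~$t$ in case~(i) but not in case~(ii).

In case~(i), let $T$ be the independent set or clique and let $W:=\{a_v\mid v\in T\}$. Then $G[N[W]]$ is a matching, a thin spider, or an induced subgraph of a prism, respectively. So $W$ is feasible. In case~(ii), the closed neighborhood of any $t$~vertices of~$U$ contains $t$~vertices of~$H$, and hence an induced copy of~$F$.
\end{proof}

\section{Polynomial-time solvable cases}\label{sec:easy}

In this section, we prove the tractability criterion and derive the dichotomies.

\begin{theorem}\label{thm:easy}
If $\Pi$ contains none of the seven families, then \SPD{} is solvable in polynomial time with an oracle for membership in~$\Pi$.
\end{theorem}

\noindent
We first show that, without large matching patterns, the only real choice is among pairwise nonadjacent vertices. This step will be used again in Section~\ref{sec:main}.

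\begin{problem}[\OSE]\leavevmode
\begin{description}[nosep]
\item[Input:] A graph $G$ and disjoint vertex sets $B$ and $I$, where $I$ is independent.
\item[Task:] Find a largest $J\subseteq I$ with $G[B\cup J]\in\Pi$, or report that $G[B]\notin\Pi$.
\end{description}
\end{problem}

\begin{lemma}\label{lem:onesided}
Suppose that no graph in~$\Pi$ has a matching pattern of order~$c$. Then a largest feasible set of an $n$-vertex graph~$G$ can be found in polynomial time from the solutions to $n^{O(c)}$ instances of \OSE{} on~$G$.
\end{lemma}

\begin{proof}
Write $\Gamma(X):=\bigcup_{v\in X}N(v)$. For each set~$X$ of fewer than $3c$ vertices, let
\[
B:=\Gamma(X),\qquad C:=\{v\mid N(v)\subseteq B\},\qquad I:=C\setminus B.
\]
The set~$I$ is independent, because all neighbors of its vertices lie in~$B$. If the instance $(G,B,I)$ has a solution~$J$, then record $(C\cap B)\cup J$. This set is feasible, since its closed neighborhood is contained in $B\cup J$. Return a largest recorded set.

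For correctness, let $W$ be feasible and let $X\subseteq W$ be inclusion-minimal with $\Gamma(X)=\Gamma(W)$. Each $a\in X$ has a neighbor~$b(a)$ that is adjacent to no other vertex of~$X$. The map~$b$ is injective. Hence the graph on~$X$ that joins $a$ to~$b(a)$ whenever $b(a)\in X$ has maximum degree at most two. If $|X|\ge 3c$, this graph has an independent set $\{a_1,\dots,a_c\}$. Then the vertices $a_i$ and~$b(a_i)$ are all distinct and form a matching pattern in $G[N[W]]\in\Pi$, a contradiction.

So the algorithm considers~$X$. For this choice, $W\subseteq C$ and $N[W]=B\cup(W\cap I)$. Thus $|J|\ge|W\cap I|$, and the recorded set is at least as large as~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Choose $t$ such that $\Pi$ contains no member of order~$t$ of any of the seven families, and let $c:=\rho(t)$. A matching pattern of order~$c$ contains an induced matching, thin spider, or prism of order~$t$. So Lemma~\ref{lem:onesided} applies, and it remains to solve an instance $(G,B,I)$ of \OSE.

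Partition $I$ into classes of vertices with the same neighborhood in~$B$. Suppose that $G[B\cup J]\in\Pi$ and that $J\subseteq I$ meets $\nu(c)$ classes. Lemma~\ref{lem:doov} gives a pattern of order~$c$ in $G[B\cup J]$ whose side $a_1,\dots,a_c$ is independent. It contains a member of order~$t$ of one of the seven families, a contradiction.

Hence $J$ meets fewer than $\nu(c)$ classes. The isomorphism type of $G[B\cup J]$ depends only on how many vertices $J$ takes from each class. We test all $n^{O(\nu(c))}$ possibilities with the oracle.
\end{proof}

\begin{corollary}\label{cor:dich}
Let $\Pi$ be recognizable in polynomial time. In each of the following settings, \SPD{} is NP-complete if the stated condition holds and is in~P otherwise.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Pi$ is closed under disjoint union, that is, defined by connected forbidden graphs.\\ Condition: $K_2\in\Pi$.
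\item $\Pi$ is closed under subgraphs. Condition: $\Pi$ contains all matchings.
\item $\Pi$ has bounded independence number. Condition: $\Pi$ contains all prisms.
\item $\Pi$ is the class of $F$-free graphs for a single graph~$F$.\\ Condition: $F$ is not an induced subgraph of the disjoint union $K_2+K_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The problem is in NP. We apply Theorems~\ref{thm:hard} and~\ref{thm:easy}.

(i) If $K_2\in\Pi$, then $\Pi$ contains all matchings. Otherwise, all graphs in~$\Pi$ are edgeless.

(ii) In each family, the member of order $t\ge2$ has a matching of order~$t$ as a subgraph. So if $\Pi$ contains any of the families, then it contains all matchings.

(iii) All families except the prisms have unbounded independence number.

(iv) The member of order three of each family has an induced $K_2+K_1$. So if the condition fails, then $\Pi$ contains none of the families. Conversely, suppose that $\Pi$ contains no hard family. Then $F$ is an induced subgraph of a matching, of a prism, and of a thin spider. The first fact implies that each component of~$F$ is $K_1$ or~$K_2$. The second implies that $F$ has at most two components. The third implies $F\neq K_2+K_2$. Hence the condition fails.
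\end{proof}

\noindent
For example, the complement of an $s$-plex has maximum degree less than~$s$. For fixed~$s$, secluded deletion to an $s$-plex is therefore in~P by~(iii). Complete multipartite graphs are the $(K_2+K_1)$-free graphs and are covered by~(iv).

\section{NP-intermediate cases}\label{sec:main}

In this section, we show that the remaining classes admit no classification.

\begin{theorem}\label{thm:main}
Assume $\mathrm{P}\ne\mathrm{NP}$.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a finite family~$\F$ such that \SFD{\F} is not in~P and is not NP-hard, even under polynomial-time Turing reductions.
\item No algorithm decides, given a finite family~$\F$, whether \SFD{\F} is in~P. This holds even under the promise that the problem is in~P or NP-complete.
\end{enumerate}
\end{theorem}

\noindent
We prove the theorem by letting a machine control the complexity of the problem. A \emph{switching machine}~$M$ is a deterministic, non-halting two-counter machine, some of whose states are marked \emph{on}. It has a finite state set~$Q$ and a transition function
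\[
\delta\colon Q\times\{0,1\}^2\to Q\times\{-1,0,1\}^2 .
\]
The two bits tell which counters are positive, and a counter with value zero is never decremented. At time~$1$, the machine is in its initial state and both counters are zero. We denote the state at time~$i$ by~$q(i)$ and the counter values by $\gamma_1(i)$ and~$\gamma_2(i)$. Note that $\gamma_j(i)\le i-1$. We say that $M$ \emph{is on at time~$i$} if $q(i)$ is marked on.

\begin{proposition}\label{prop:switch}
From a switching machine~$M$, one can compute a finite family~$\F_M$ such that \SFD{\F_M}
\begin{enumerate}[label=(\alph*),nosep]
\item is NP-complete if $M$ is on at all but finitely many times, and
\item is in~P if $M$ is on at only finitely many times.
\end{enumerate}
\end{proposition}

\subsection{The forbidden subgraphs}

The idea is as follows. In the complement of a graph in our class, a large clique of \emph{tokens} selects an independent set in a subdivided graph. The subdivided edges are called \emph{wires}. Each wire has to carry the computation of~$M$ and may end only at a time when $M$ is on. No two wires may have the same length. So the number of wires is at most the number of times at which $M$ is on.

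\begin{constr}\label{con:rules}
Let
\[
r:=|Q|+6,\qquad p:=2r+1,\qquad h:=p+1,\qquad c:=2(r+p)^2+1 .
\]
We state ten rules for a graph~$H$. The first one is:
\begin{enumerate}[label=(R\arabic*),series=rules,leftmargin=3.2em]
\item $H$ has no co-matching pattern of order~$c$.
\end{enumerate}

A \emph{hub} is a clique~$K$ of size~$h$. With respect to~$K$, a vertex is a \emph{token} if it belongs to~$K$ or is adjacent to all of~$K$. All other vertices are \emph{base vertices}. For every hub, we require:
\begin{enumerate}[label=(R\arabic*),resume=rules,leftmargin=3.2em]
\item The tokens are pairwise adjacent. Each token has at most one base neighbor, called its \emph{marker}, and each base vertex has at most one token neighbor.
\item The base vertices contain at most one clique of size~$p$.
\end{enumerate}

A clique of $p$ base vertices is a \emph{palette}. Given a palette, the \emph{color} of a base vertex outside it is the number of its neighbors in the palette. Only the colors $1,\dots,r$ have a meaning. One of them marks \emph{nodes}. Five of them mark the vertices of \emph{types} $1,\dots,5$. The other $|Q|$ colors mark vertices of type~$0$ and assign them a \emph{state} from~$Q$.

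An edge~$uv$ is a \emph{link from $u$ to~$v$} if
\begin{itemize}[nosep]
\item $u$ has type~$i$ and $v$ has type $i+1 \bmod 6$, or
\item $u$ is a node and $v$ has type~$0$, or
\item $u$ has type~$5$ and $v$ is a node.
\end{itemize}
For every hub and every palette, we require:
\begin{enumerate}[label=(R\arabic*),resume=rules,leftmargin=3.2em]
\item Each vertex of type $0,\dots,5$ has at most one incoming and at most one outgoing link.
\item No link joins two markers.
\end{enumerate}

A \emph{cell} is a path of links $C=(C_0,\dots,C_5)$ in which $C_i$ has type~$i$. Its state is the state of~$C_0$. A cell~$D$ \emph{follows}~$C$ if there is a link from $C_5$ to~$D_0$. A cell~$C$ is \emph{first} if there is a link from a node to~$C_0$, and \emph{last} if there is a link from~$C_5$ to a node. For $j\in\{1,2,3\}$ and possibly equal cells $C$ and~$D$, we write $C\to_j D$ if $C_0$ is adjacent to~$D_{j+1}$. The relations $\to_1$ and~$\to_2$ will store the counters, and $\to_3$ will compare lengths. For every hub and every palette, we further require:
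\begin{enumerate}[label=(R\arabic*),resume=rules,leftmargin=3.2em]
\item Each first cell~$C$ has the initial state and satisfies $C\to_1C$ and $C\to_2C$.
\item Let $C$ be a cell with state~$q$ and let $C'$ follow~$C$. For $j=1,2$, let $C\to_jX^j$, where either $z_j=0$ and $X^j$ is first, or $z_j=1$ and $X^j$ follows some cell. Let $\delta(q,z_1,z_2)=(q',d_1,d_2)$. Then $C'$ has state~$q'$. Moreover, $C'\to_jY$ holds for every cell~$Y$ that equals~$X^j$ (if $d_j=0$), follows~$X^j$ (if $d_j=1$), or is followed by~$X^j$ (if $d_j=-1$).
\item The state of each last cell is marked on.
\item $C\to_3D$ holds for all first cells $C,D$. If $C\to_3D$, $C'$ follows~$C$, and $D'$ follows~$D$, then $C'\to_3D'$.
\item There are no two distinct last cells $C,D$ with $C\to_3D$.
\end{enumerate}
Let $\Pi_M$ be the class of graphs whose \emph{complement} satisfies (R1)--(R10).
\end{constr}

Each rule forbids the existence of certain tuples of vertices, described only by the equalities and adjacencies among their entries. Such a tuple is a pattern of order~$c$, or it consists of a hub, at most two palettes, and at most $50$ further vertices. Hence $\Pi_M$ is the class of $\F_M$-free graphs, where $\F_M$ is the set of graphs outside~$\Pi_M$ with at most $2c+h+2p+50$ vertices. This family is nonempty and computable from~$M$.

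The next lemma shows that the rules need to be checked for one hub only.

\begin{lemma}\label{lem:hub}
Let $H$ have a hub~$K$ for which (R2) and (R3) hold. Then all hubs of~$H$ define the same tokens, and every co-matching pattern of order~$c$ consists of base vertices.
\end{lemma}

\begin{proof}
We use the terms token and base vertex with respect to~$K$. By~(R2), no triangle contains both a token and a base vertex. By~(R3), the base vertices contain no clique of size $h=p+1$. So every hub~$K'$ consists of tokens. By~(R2), each token outside~$K'$ is adjacent to all of~$K'$, and no base vertex is. This proves the first claim.

Suppose that a co-matching pattern of order $c\ge5$ contains a token, say~$a_1$. At most one of its neighbors $b_2,\dots,b_c$ is a base vertex, so we may assume that $b_2,b_3,b_4$ are tokens. Then $a_2$ is adjacent to the two tokens $b_3$ and~$b_4$, and is thus a token. But then $a_2$ is adjacent to~$b_2$, a contradiction.
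\end{proof}

A \emph{wire of length~$\ell$} is a sequence of cells $C^1,\dots,C^\ell$ in which $C^1$ is first, $C^\ell$ is last, and $C^{i+1}$ follows~$C^i$ for all $i<\ell$.

\begin{lemma}\label{lem:wires}
Let $H$ satisfy all rules and have a hub and a palette. If $H$ has a wire of length~$\ell$, then $M$ is on at time~$\ell$. Moreover, distinct wires have distinct lengths.
\end{lemma}

\begin{proof}
Let $C^1,\dots,C^\ell$ be a wire. We show by induction on~$i$ that $C^i$ has state~$q(i)$ and that
\begin{equation}\label{eq:ptr}
C^i\to_j C^{1+\gamma_j(i)}\qquad\text{for } j=1,2 .
\end{equation}
For $i=1$, this is~(R6). Let it hold for some $i<\ell$. The cell $X^j:=C^{1+\gamma_j(i)}$ is first if $\gamma_j(i)=0$ and follows a cell otherwise. Thus (R7) applies with the transition that $M$ takes at time~$i$. Since $1+\gamma_j(i+1)\le i+1\le\ell$, the cell $Y:=C^{1+\gamma_j(i+1)}$ exists. This gives the claim for $i+1$. Now (R8) shows that $M$ is on at time~$\ell$.

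Let $D^1,\dots,D^\ell$ be a wire of the same length. By~(R9), $C^i\to_3D^i$ holds for all~$i$. Hence $C^\ell=D^\ell$ by~(R10). Following the incoming links, which are unique by~(R4), we see that the two wires coincide.
\end{proof}

\subsection{Machines that stay on}

\begin{proof}[Proof of Proposition~\ref{prop:switch}(a)]
The problem is in NP because $\F_M$ is finite. Let $M$ be on at all times after~$t_0$. We reduce from \textsc{Independent Set}. Let $G_0$ be a graph with edges $e_1,\dots,e_m$, and put $\ell_x:=t_0+x$ for $x=1,\dots,m$.

\emph{Construction.}
We build a graph~$H$ in four steps.
\begin{enumerate}[label=\arabic*)]
\item Subdivide each edge~$e_x$ by $6\ell_x$ vertices and call the resulting graph~$L$. Declare the vertices of~$G_0$ to be nodes. Orient each subdivided edge arbitrarily and split its inner vertices into cells $C^1,\dots,C^{\ell_x}$, where $C^i$ gets state~$q(i)$. This assigns an intended color to each vertex of~$L$.
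\item Within each subdivided edge, add the edges required by~\eqref{eq:ptr}. For all cells $C,D$ that have the same index in their subdivided edges, including $C=D$, add the edge~$C_0D_4$.
\item Add a clique~$P$ of size~$p$. Join each vertex of intended color~$y$ to the first $y$ vertices of~$P$. Let $B:=V(L)\cup P$.
\item Add a clique~$U$ that consists of $h$ vertices without neighbors in~$B$ and, for each $v\in V(L)$, one vertex whose only neighbor in~$B$ is~$v$.
\end{enumerate}
Let $G$ be the complement of~$H$. It can be built in polynomial time.

\emph{Correctness.}
We claim that a set $W\subseteq U$ with $|W|\ge h$ is feasible in~$G$ if and only if its $H$-neighbors in~$B$ form an independent set of~$L$.

The set~$U$ is independent in~$G$, and each vertex of~$B$ is nonadjacent in~$G$ to at most one vertex of~$U$. Hence $N_G[W]=W\cup B$, and we have to check the rules for $H[W\cup B]$. Take any hub $K\subseteq W$. Its tokens are the vertices of~$W$, its base vertices are those of~$B$, and (R2) holds. Vertices of the same intended color are nonadjacent. So a clique in~$B$ that meets~$V(L)$ has at most $r$ vertices in~$V(L)$ and at most $r$ vertices in~$P$. As $2r<p$, the only palette is~$P$. Thus (R3) holds and the colors are as intended. By Lemma~\ref{lem:hub}, no other hub needs to be considered.

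The edges added in Step~2 join type~$0$ to the types $2$, $3$, and~$4$. Therefore the links are exactly the edges of~$L$, and the cells are exactly the intended ones. Rule~(R4) is immediate. For $j=1,2$, each cell is in relation~$\to_j$ only to the cell given by~\eqref{eq:ptr}, so (R6) and~(R7) hold. Rule~(R8) holds because $\ell_x>t_0$. The relation~$\to_3$ holds exactly between cells of equal index. This gives~(R9), and it gives~(R10) because the numbers~$\ell_x$ are distinct.

For~(R1), it suffices by Lemma~\ref{lem:hub} to consider~$H[B]$. Partition~$B$ into the $r$ color classes and the $p$ singletons of~$P$. No edge lies within a class. Between any two classes, the edges form a vertex-disjoint union of complete bipartite graphs. Indeed, the links, the edges for $\to_1$ and~$\to_2$, and the edges at a vertex of~$P$ form disjoint stars there, and the edges for~$\to_3$ form at most one complete bipartite graph per index.

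Suppose that $H[B]$ has a co-matching pattern of order $c>2(r+p)^2$. By the pigeonhole principle, we may assume that $a_1,a_2,a_3$ lie in one class and $b_1,b_2,b_3$ lie in one class. The path $a_1b_2a_3b_1$ then forces the edge~$a_1b_1$, a contradiction.

The only remaining rule is~(R5), and it is the condition in the claim. Consequently, the largest feasible subset of~$U$ has size $h+\alpha(L)$. Subdividing an edge twice increases the independence number by exactly one~\cite{Pol74}, so $\alpha(L)=\alpha(G_0)+3\sum_x\ell_x$. Observations~\ref{obs:dual} and~\ref{obs:restrict} complete the reduction.
\end{proof}

\subsection{Machines that stay off}

\begin{proof}[Proof of Proposition~\ref{prop:switch}(b)]
Let $M$ be on at exactly $w$ times. By~(R1), no graph in~$\Pi_M$ has a matching pattern of order~$c$. By Observation~\ref{obs:dual} and Lemma~\ref{lem:onesided}, it suffices to solve an instance $(G,B,I)$ of \OSE{} for $\Pi=\Pi_M$. Let $H$ be the complement of~$G$. Note that $I$ is a clique of~$H$.

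We test all sets $J\subseteq I$ of size less than~$h$ directly. To find a best larger solution, we try all sets $K\subseteq I$ of size~$h$ with $G[B\cup K]\in\Pi_M$. Fix such a set and let
\[
B':=B\cup K,\qquad I':=\{x\in I\setminus K\mid G[B'\cup\{x\}]\in\Pi_M\}.
\]
Every solution containing~$K$ has the form $K\cup J$ with $J\subseteq I'$. The set~$K$ is a hub of $H[B'\cup J]$, and all vertices of~$J$ are tokens for it. Hence the base vertices, the palette, and the links do not depend on~$J$. Let $L$ be the undirected graph on the base vertices whose edges are the links. If there is no palette, then $L$ is edgeless. Each $x\in I'$ has at most one marker.

We claim that $G[B'\cup J]\in\Pi_M$ if and only if the markers of the vertices in~$J$ are pairwise distinct and pairwise nonadjacent in~$L$.

($\Rightarrow$) This follows from (R2) and~(R5).

($\Leftarrow$) Consider the rules for the hub~$K$. A violation of (R2) or~(R5) involves at most two vertices of~$J$. It cannot involve at most one, by the definition of~$I'$ and since $G[B']\in\Pi_M$. It cannot involve two, because $J$ is a clique of~$H$ and satisfies the condition on the markers. Rule~(R3) holds as in~$H[B']$. Now Lemma~\ref{lem:hub} shows that all other hubs define the same tokens, and that (R1) concerns only base vertices. So do (R4) and (R6)--(R10). All these rules therefore hold as in~$H[B']$. This proves the claim.

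Thus a best set~$J$ consists of all vertices of~$I'$ without a marker, together with one vertex for each element of a maximum independent set in the subgraph of~$L$ induced by the markers of~$I'$. It remains to compute this independent set.

By~(R4), deleting the nodes from~$L$ leaves disjoint paths and cycles of consistently directed links. The cycles have no link to a node. Each path has at most two links to nodes, an incoming one at its start and an outgoing one at its end. If it has both, then it is a wire. By Lemma~\ref{lem:wires} applied to~$H[B']$, there are at most $w$ wires.

Delete one vertex from each wire. Then each remaining path has at most one link to a node, and no link joins two nodes. So every remaining component of~$L$ is a tree or a cycle. By trying all choices for the at most $w$ deleted vertices, we find a maximum independent set in any induced subgraph of~$L$ in $2^w n^{O(1)}$ time. Since $w$ is a constant, this is polynomial.
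\end{proof}

\subsection{Diagonalization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a non-halting Turing machine, started on the empty tape, whose states are marked on or off. By Minsky's theorem~\cite{Min67}, one can compute a two-counter machine~$M(T)$ that simulates each step of~$T$ in finitely many steps. We let $M(T)$ keep the current mark of~$T$ in its finite control. If $T$ is eventually always on, or eventually always off, then so is~$M(T)$.

(i) Let $A_1,A_2,\dots$ be an effective enumeration of the clocked polynomial-time algorithms, and let $O_1,O_2,\dots$ be one of the clocked polynomial-time oracle algorithms. We define a machine~$T$ using the recursion theorem. It first computes its own description, and from it the family $\F:=\F_{M(T)}$. Let $\mathcal L$ denote \SFD{\F}. Knowing~$\F$, the machine can decide any instance of~$\mathcal L$ by exhaustive search. For $i=1,2,\dots$, it then runs two phases.
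\begin{enumerate}[label=\arabic*.,nosep]
\item Using only states marked on, it searches for an input on which $A_i$ disagrees with~$\mathcal L$.
\item Using only states marked off, it searches for an input on which $O_i$ with oracle~$\mathcal L$ disagrees with \textsc{Satisfiability}.
\end{enumerate}

Suppose that a phase of the first kind never ends. Then $A_i$ decides~$\mathcal L$, and $\mathcal L$ is NP-complete by Proposition~\ref{prop:switch}(a). Suppose that a phase of the second kind never ends. Then $O_i$ reduces \textsc{Satisfiability} to~$\mathcal L$, and $\mathcal L\in\mathrm{P}$ by Proposition~\ref{prop:switch}(b). Both cases imply $\mathrm{P}=\mathrm{NP}$.

Hence all phases end. So no polynomial-time algorithm decides~$\mathcal L$, and no polynomial-time oracle algorithm reduces \textsc{Satisfiability} to~$\mathcal L$.

(ii) Given a Turing machine~$T_0$, let $T$ simulate~$T_0$ on the empty input in states marked on. If $T_0$ halts, then $T$ loops forever in a state marked off. By Proposition~\ref{prop:switch}, the family $\F_{M(T)}$ defines a problem in~P if $T_0$ halts and an NP-complete problem otherwise. Since $\mathrm{P}\neq\mathrm{NP}$, telling these cases apart would decide the halting problem.
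\end{proof}

\begin{remark}
Each class~$\Pi_M$ contains the thick spiders and none of the other six families. To see this, consider members of order $t>h$. The complement of a thick spider is a clique of tokens with pendant markers, and it satisfies all rules. The hard families violate~(R1). In the complement of a member of one of the other three families, the vertices~$a_i$ are tokens and the vertices~$b_i$ are base vertices. Then crowns violate~(R3), and both kinds of half graphs violate~(R2). So a single critical family already leaves room for polynomial-time solvable, NP-complete, and NP-intermediate problems.
\end{remark}

\section{Summary and Future Work}\label{sec:summary}

We showed that three graph families force secluded vertex deletion to be NP-hard, and that excluding four more makes it polynomial-time solvable. This settles the complexity for connected forbidden graphs, for a single forbidden graph, for monotone classes, and for classes of bounded independence number. For arbitrary finite families, we showed that neither a dichotomy nor a decision procedure exists unless $\mathrm{P}=\mathrm{NP}$.

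Some natural special cases remain open. Our NP-intermediate examples rely on thick spiders, and we do not know whether crowns or half graphs alone allow such examples. The families~$\F_M$ are also very large. Since a dichotomy holds for one forbidden graph, one may ask how many forbidden graphs are needed to break it, beginning with the case of two.

\end{document}
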